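# A short proof that Lambek grammars with brackets are context-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanazawa proved that the Lambek calculus with brackets, with or without empty antecedents, recognizes only context-free languages. We give a short, self-contained proof. When sequents are read as circular words, every cut-free rule either rewrites one word or splices two, and it creates a letter heavier than those it consumes. A direct induction shows that every system of this kind generates a context-free language. The proof uses no interpolation theorem and no free group, and it does not assume Pentus's theorem. It covers the multiplicative unit as well.

## 1. Introduction

### The theorem

*Types* are built from primitive types with the binary connectives $\backslash,/,\bullet$ and the unary connectives $\Diamond,\Box$ (the latter is often written $\Box^{\downarrow}$). A *hedge* is a well-bracketed string of types and brackets $\langle,\rangle$. A *sequent* $\Gamma\to C$ has a hedge as its antecedent and a type as its succedent.

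The calculus $\mathbf L^*\Diamond$ has the axioms $p\to p$ for primitive $p$, and the rules below. Greek letters stand for strings of types and brackets, and all antecedents must be hedges.

$$
\frac{\Gamma\to A\qquad \alpha\,B\,\beta\to C}{\alpha\,\Gamma\,(A\backslash B)\,\beta\to C}\;\backslash\mathrm L
\qquad
\frac{\Gamma\to A\qquad \alpha\,B\,\beta\to C}{\alpha\,(B/A)\,\Gamma\,\beta\to C}\;/\mathrm L
\qquad
\frac{\Gamma\to A\qquad \Pi\to B}{\Gamma\,\Pi\to A\bullet B}\;{\bullet}\mathrm R
$$

$$
\frac{A\,\Gamma\to B}{\Gamma\to A\backslash B}\;\backslash\mathrm R
\qquad
\frac{\Gamma\,A\to B}{\Gamma\to B/A}\;/\mathrm R
\qquad
\frac{\alpha\,A\,B\,\beta\to C}{\alpha\,(A\bullet B)\,\beta\to C}\;{\bullet}\mathrm L
$$

$$
\frac{\alpha\,\langle A\rangle\,\beta\to C}{\alpha\,\Diamond A\,\beta\to C}\;\Diamond\mathrm L
\qquad
\frac{\Gamma\to A}{\langle\Gamma\rangle\to\Diamond A}\;\Diamond\mathrm R
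\qquad
\frac{\alpha\,A\,\beta\to C}{\alpha\,\langle\Box A\rangle\,\beta\to C}\;\Box\mathrm L
\qquad
\frac{\langle\Gamma\rangle\to A}{\Gamma\to\Box A}\;\Box\mathrm R
$$

The calculus $\mathbf L\Diamond$ requires $\Gamma$ to be nonempty in $\backslash\mathrm R$ and $/\mathrm R$. By induction, no antecedent of a provable sequent is then empty or contains $\langle\,\rangle$. So we may equivalently require $\Gamma$ and $\Pi$ to be nonempty in *every* rule of $\mathbf L\Diamond$, and we do so.

The calculus $\mathbf L^*_{\mathbf 1}\Diamond$ extends $\mathbf L^*\Diamond$ by a type $\mathbf 1$, the axiom $\to\mathbf 1$, and the rule $\mathbf 1\mathrm L$: from $\alpha\beta\to C$ infer $\alpha\,\mathbf 1\,\beta\to C$.

We have omitted Cut, since adding it yields no new sequents (Moortgat [11]). The unit adds only a trivial case to cut elimination.

A *grammar* $G=(\Sigma,I,D)$ consists of a finite alphabet $\Sigma$, a finite relation $I$ between letters and types, and a type $D$. A word $a_1\dots a_n$ belongs to $L(G)$ if there is a provable sequent $\Gamma\to D$ such that erasing the brackets of $\Gamma$ leaves $A_1\dots A_n$ with $(a_i,A_i)\in I$ for all $i$.

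**Theorem 1.** *For every grammar $G$ over $\mathbf L\Diamond$, $\mathbf L^*\Diamond$ or $\mathbf L^*_{\mathbf 1}\Diamond$, the language $L(G)$ is context-free.*

### Previous work

Pentus [13] proved context-freeness for the Lambek calculus without brackets, using Roorda's interpolation theorem [14]. Jäger [6] stated it for $\mathbf L\Diamond$, but his argument relied on a translation of Versmissen [15] that is not faithful [2, 8].

Kanazawa [7] proved Theorem 1 for $\mathbf L\Diamond$ and $\mathbf L^*\Diamond$. His is the simplest earlier proof that I know of. It extends Pentus's method and uses:

- an auxiliary calculus with indexed modalities, and its "thin" sequents;
- an interpolation theorem with bounds on occurrences, proved in eleven cases with about thirty subcases;
- an interpretation in a free group, and Pentus's lemma on cancellation in free groups;
- Jäger's lemma on splitting a sequent at a pair of brackets;
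- for $\mathbf L^*\Diamond$, where interpolation fails, a second version of the argument with a restricted unit.

Kanazawa left the case of $\mathbf L^*_{\mathbf 1}\Diamond$ open. Kuznetsov [9] reduced it to Kanazawa's theorem by a further translation.

### What is new

The contribution is the proof. It uses none of the items above and treats all three calculi together. It rests on two new statements:

1. Rewriting and splicing of circular words generate a context-free language, provided each rule creates a letter heavier than those it consumes (Theorem 2).
2. If brackets come in two shapes, the requirement that antecedents be well bracketed can be dropped (Lemma 6).

After the second step, the sequent rules are themselves rules of the kind in the first. Apart from cut elimination, we use only the textbook fact that context-free languages are closed under intersection with regular languages and under finite substitution [5].

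Several ideas are borrowed. Brackets are treated as letters in [15]. Circular sequents and the operation $E^\perp$ come from cyclic linear logic and phase semantics [3, 16]. The weight condition on rewriting is that of Hibbard's context-limited grammars [4]. A related theorem, on circular splicing without rewriting, is due to Berstel, Boasson and Fagnot [1]. Lemma 3 reverses a branch of a parse tree, as in the usual proof that context-free languages are closed under cyclic shift [10, 12]. No theorem from these sources is assumed.

## 2. A theorem on words

Let $V$ be a finite alphabet in which each letter $a$ has a *weight* $h(a)\in\{0,\dots,m\}$. For a nonempty word $w$, let $h(w)$ be the weight of its **first letter**.

A *system* has finitely many axioms, which are nonempty words. It has the rotation rule for every letter $a$, and finitely many rewriting and splicing rules. In these rules $x$ and $y$ are variables for words.

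- **Rotation.** From $ax$ infer $xa$.
- **Rewriting** $u\mapsto v$. From $uy$ infer $vy$. Here $u,v$ are fixed words, $u$ may be empty, and $v$ contains a letter strictly heavier than every letter of $u$.
- **Splicing** $(a,b)\mapsto c$. From $ax$ and $by$ infer $xcy$. Here $a,b,c$ are fixed letters, and $c$ is strictly heavier than both $a$ and $b$.

**Theorem 2.** *The set $P$ of words derivable in a system is context-free. This holds both when $x,y$ range over nonempty words and when they range over all words.*

The second case reduces to the first. Add as an axiom each right-hand side $v$ or $c$ that belongs to $P$. For each splicing rule $(a,b)\mapsto c$, add the rewriting rule $b\mapsto c$ if $a\in P$, and add $a\mapsto c$ if $b\in P$. The set $P$ is closed under these additions. Together with rotation, they replace every inference in which a variable is empty. So for the rest of this section, **$x$ and $y$ are nonempty**.

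The idea is to carry a parse tree along a derivation, with languages as node labels. Each node is charged to two letters: the first letter below it, and the letter that follows it. Apart from taking duals, its label becomes more complicated only when one of these two letters is replaced by a heavier one. That can happen at most $2m$ times, so finitely many labels suffice.

### Labels

Fix $\ell\ge1$ bounding the lengths of the axioms and of the words $u,v$ in the rules. Call a word *short* if its length is between $1$ and $\ell$. We identify a word with its singleton set when convenient. For $E\subseteq V^+$ put

$$
u^{-1}E=\{z\in V^+: uz\in E\},\qquad E^\perp=\{z\in V^+: Ez\subseteq P\}.
$$

Since $P$ is closed under rotation, $E\subseteq E^{\perp\perp}$. Since $\perp$ reverses inclusions, it follows that $E^{\perp\perp\perp}=E^\perp$. Thus closing a finite family of languages under $\perp$ leaves it finite. Define finite families $\mathcal N_0\subseteq\mathcal N_1\subseteq\cdots$ by

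$$
\begin{aligned}
\mathcal N_0&=\text{the $\perp$-closure of }\ \{P\}\cup\{\{s\}: s\text{ short}\},\\
\mathcal N_{k+1}&=\text{the $\perp$-closure of }\ \mathcal N_k\cup\{s(u^{-1}E): E\in\mathcal N_k;\ s,u\text{ short}\}.
\end{aligned}
$$

### Parses

For $w\in V^+$ and $0\le k\le m$ we define a relation $w\triangleleft_k E$. It reads: "$w$ parses as $E$ in front of a letter of weight $k$."

**Definition.** $w\triangleleft_k E$ holds if $E\in\mathcal N_{h(w)+k}$ and one of the following holds:

- $w$ is a letter belonging to $E$;
- $w=w_1w_2$ with $w_1,w_2$ nonempty, and for some $E_1,E_2$,

$$
w_1\triangleleft_{h(w_2)}E_1,\qquad w_2\triangleleft_k E_2,\qquad E_1E_2\subseteq E. \tag{J}
$$

We call a use of (J) *joining* two parses. Three facts follow at once by induction on word length.

- **(F1)** If $w\triangleleft_k E$, then $w\in E$.
- **(F2)** If $w\triangleleft_k E$, $k\le k'\le m$ and $E\subseteq E'\in\mathcal N_{h(w)+k'}$, then $w\triangleleft_{k'}E'$.
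- **(F3)** If $s$ is short, then $s\triangleleft_k\{s\}$ for every $k$.

**Lemma 3 (removing the first letter).** *If $a$ is a letter and $ax\triangleleft_0P$, then $x\triangleleft_{h(a)}a^\perp$.*

*Proof.* Unfold (J) on the left factor until only $a$ remains. This gives a factorization $x=x_1\dots x_n$ and languages $E_0,\dots,E_n,F_1,\dots,F_n$ such that $a\in E_0$, $E_n=P$, and for $1\le i\le n$,

$$
E_{i-1}\in\mathcal N_{h(a)+h(x_i)},\qquad x_i\triangleleft_{h(x_{i+1})}F_i,\qquad E_{i-1}F_i\subseteq E_i .
$$

Here $h(x_{n+1})$ is read as $0$. We show, for $i=n,\dots,1$, that

$$
x_i\dots x_n\triangleleft_{h(a)}E_{i-1}^\perp .
$$

The label $E_{i-1}^\perp$ lies in the required family $\mathcal N_{h(x_i)+h(a)}$, because that family is closed under $\perp$. For $i=n$, use $F_n\subseteq E_{n-1}^\perp$ and (F2). For $i<n$, join the parses of $x_i$ and $x_{i+1}\dots x_n$. The required inclusion $F_iE_i^\perp\subseteq E_{i-1}^\perp$ holds because $E_{i-1}F_iE_i^\perp\subseteq E_iE_i^\perp\subseteq P$.

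Finally, $E_0^\perp\subseteq a^\perp\in\mathcal N_0$, so the case $i=1$ and (F2) give the lemma. ∎

**Lemma 4 (replacing a prefix).** *Let $s,u$ be short, with the first letter of $s$ strictly heavier than every letter of $u$. If $uy\triangleleft_kE$, then $sy\triangleleft_k s(u^{-1}E)$.*

*Proof.* The label $E'=s(u^{-1}E)$ lies in $\mathcal N_{h(u)+k+1}\subseteq\mathcal N_{h(s)+k}$, as required. We use induction on the length of $uy$. Write $uy=w_1w_2$ as in (J). There are three cases.

- *$w_1=u$.* Then $u\in E_1$ by (F1), so $sE_2\subseteq E'$. Join $s\triangleleft_{h(y)}\{s\}$ with $y\triangleleft_kE_2$.
- *$w_1=uy_1$ with $y_1$ nonempty.* By induction, $sy_1\triangleleft_{h(w_2)}s(u^{-1}E_1)$. Join this with $w_2\triangleleft_kE_2$, using $s(u^{-1}E_1)E_2\subseteq E'$.
- *$u=w_1u_2$ with $u_2$ nonempty.* Then $w_2=u_2y$, so by induction $sy\triangleleft_ks(u_2^{-1}E_2)$. This label is contained in $E'$ because $w_1\in E_1$. Apply (F2). ∎

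**Lemma 5.** *If $w\in P$, then $w\triangleleft_0P$.*

*Proof.* We use induction on the derivation of $w$. For an axiom, use (F3) and (F2). In the other cases, the inclusion we use says just that $P$ is closed under the rule in question.

*Rotation.* Lemma 3 gives $x\triangleleft_{h(a)}a^\perp$. Join this with $a\triangleleft_0\{a\}$, using $a^\perp a\subseteq P$.

*Splicing.* Lemma 3 and (F2) give $x\triangleleft_{h(c)}a^\perp$. Lemma 4 gives $cy\triangleleft_0c(b^{-1}P)$. Join them, using $a^\perp c(b^{-1}P)\subseteq P$.

*Rewriting.* If $u$ is empty, join $v\triangleleft_{h(y)}\{v\}$ with $y\triangleleft_0P$, using $vP\subseteq P$. Otherwise write $v=ts$, where $s$ begins with a letter heavier than all letters of $u$. Lemma 4 gives $sy\triangleleft_0s(u^{-1}P)$, and we have $ts(u^{-1}P)\subseteq P$. If $t$ is empty, apply (F2). If not, join $t\triangleleft_{h(s)}\{t\}$ with the parse of $sy$. ∎

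*Proof of Theorem 2.* Take the context-free grammar whose nonterminals are the members of the finite family $\mathcal N_{2m}$. Its start symbol is $P$, and its productions are

$$
E\Rightarrow a\quad\text{for letters }a\in E,\qquad\qquad E\Rightarrow E_1\,E_2\quad\text{whenever }E_1E_2\subseteq E .
$$

Every word generated from a nonterminal $E$ belongs to the language $E$. Conversely, since $h(w)+k\le2m$ always holds, $w\triangleleft_kE$ implies by induction that $w$ is generated from $E$. By Lemma 5, the grammar generates exactly $P$. ∎

## 3. Brackets as ordinary letters

To apply Theorem 2 we must drop the requirement that antecedents be well bracketed. Only $\Box\mathrm R$ can violate it. Applied blindly, that rule turns $\langle\Box p\rangle\langle\Box q\rangle\to p\bullet q$ into $\Box p\,\rangle\langle\,\Box q\to\Box(p\bullet q)$. The rules $\Diamond\mathrm R$ and $\Diamond\mathrm L$ then yield the unprovable sequent $\Diamond\Box p\ \Diamond\Box q\to\Diamond\Box(p\bullet q)$, the known counterexample to Versmissen's translation [2, 7].

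The remedy is to give $\Box\mathrm R$ its own brackets. In the *relaxed* version of each calculus, antecedents are arbitrary strings of types and the four symbols $\langle\ \rangle\ [\ ]$. The axioms, rules and nonemptiness conditions are as before, with two changes:

- $\Diamond\mathrm R$ and $\Box\mathrm L$ may introduce either the pair $\langle\ \rangle$ or the pair $[\ ]$;
- $\Box\mathrm R$ becomes: from $[\,\Gamma\,]\to A$ infer $\Gamma\to\Box A$.

The rule $\Diamond\mathrm L$ still removes only angle brackets.

**Lemma 6.** *Let $\Delta$ contain no square brackets. Then $\Delta\to C$ has a relaxed derivation if and only if $\Delta$ is a hedge and $\Delta\to C$ is provable.*

*Proof.* In an ordinary proof, each pair of brackets is introduced by $\Diamond\mathrm R$ or $\Box\mathrm L$. It remains a matching pair until it is removed by $\Diamond\mathrm L$ or $\Box\mathrm R$, or reaches the end sequent. Make square exactly those pairs that are removed by $\Box\mathrm R$. The result is a relaxed derivation of the same sequent.

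Conversely, take a relaxed derivation of $\Delta\to C$. Call an antecedent *spoiled* if it contains a $]$ somewhere to the left of a $[$. Every rule passes on the square brackets of each premise in their order, except that $\Box\mathrm R$ deletes an initial $[$ and a final $]$. Neither deleted symbol can be one of the two that witness spoiling. So a spoiled premise has a spoiled conclusion. Since $\Delta$ is not spoiled, no antecedent in the derivation is.

We claim that every antecedent is well bracketed, with matching brackets of the same shape. Every rule other than $\Box\mathrm R$ preserves this property, since it only inserts or deletes types, well-bracketed strings or matching pairs.

Consider a well-bracketed premise $[\,\Gamma\,]$ of $\Box\mathrm R$. If its first and last symbols did not match each other, it would have the form $[\cdots]\cdots[\cdots]$ and be spoiled. So they match, and $\Gamma$ is well bracketed. This proves the claim.

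Changing all square brackets to angle brackets now gives an ordinary proof. ∎

## 4. Proof of Theorem 1

Let $T$ be the finite set of all subtypes of the types in $G$, including $D$. Take the alphabet

$$
V=T\ \cup\ \{\overline A:A\in T\}\ \cup\ \{\,\langle\,,\ \rangle\,,\ [\,,\ ]\,\}.
$$

Each type, barred or not, is a single letter. Brackets have weight $0$. The letters $A$ and $\overline A$ have weight equal to the number of symbols in $A$.

The *code* of $\Gamma\to C$ is the word $\overline C\,\Gamma$. We rewrite the relaxed calculus in terms of codes, up to rotation. The axioms become $\overline p\,p$ and, for the unit, $\overline{\mathbf 1}$. The rules are listed below, where $\rho$ abbreviates $\beta\,\overline C\,\alpha$. We take only those axioms and rules whose letters belong to $V$.

| Sequent rule | Word rule | $x$ | $y$ |
|---|---|---|---|
| $\backslash\mathrm L$ | $(\overline A,\,B)\mapsto A\backslash B$ | $\Gamma$ | $\rho$ |
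| $/\mathrm L$ | $(B,\,\overline A)\mapsto B/A$ | $\rho$ | $\Gamma$ |
| ${\bullet}\mathrm R$ | $(\overline B,\,\overline A)\mapsto\overline{A\bullet B}$ | $\Pi$ | $\Gamma$ |
| $\backslash\mathrm R$ | $\overline B\ A\mapsto\overline{A\backslash B}$ | | $\Gamma$ |
| $/\mathrm R$ | $A\ \overline B\mapsto\overline{B/A}$ | | $\Gamma$ |
| ${\bullet}\mathrm L$ | $A\ B\mapsto A\bullet B$ | | $\rho$ |
| $\Diamond\mathrm L$ | $\langle\,A\,\rangle\mapsto\Diamond A$ | | $\rho$ |
| $\Diamond\mathrm R$ | $\overline A\mapsto{\rangle}\,\overline{\Diamond A}\,{\langle}$ and $\overline A\mapsto{]}\,\overline{\Diamond A}\,{[}$ | | $\Gamma$ |
| $\Box\mathrm L$ | $A\mapsto\langle\,\Box A\,\rangle$ and $A\mapsto[\,\Box A\,]$ | | $\rho$ |
| $\Box\mathrm R$ | ${]}\,\overline A\,{[}\ \mapsto\overline{\Box A}$ | | $\Gamma$ |
| $\mathbf 1\mathrm L$ | $\varepsilon\mapsto\mathbf 1$ | | $\rho$ |

In each row, the type on the right is heavier than every letter on the left. With rotation, this is therefore a system in the sense of Section 2. Let its variables range over nonempty words for $\mathbf L\Diamond$, and over all words for the other two calculi. Since $\rho$ is never empty, this matches the conditions on $\Gamma$ and $\Pi$. Let $P$ be the set of derivable words.

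**Claim.** *$P$ consists of the rotations of the codes of those sequents, with types in $T$, that have a relaxed derivation.*

Substitute the listed values of $x$ and $y$ into a word rule. Its premises and conclusion become rotations of the codes of the premises and conclusion of the corresponding sequent rule. For example, the first row splices $\overline A\,\Gamma$ and $B\,\beta\,\overline C\,\alpha$ into $\Gamma\,(A\backslash B)\,\beta\,\overline C\,\alpha$. A relaxed derivation contains only subtypes of the types in its end sequent. If those lie in $T$, it therefore translates step by step into a derivation in the system.

For the converse, use induction on derivations in the system. Axioms and rotations are immediate. In any other inference, each premise is a rotation of the code of a derivable sequent, so it has exactly one barred letter. Hence a variable listed as $\Gamma$ or $\Pi$ contains no barred letter. A variable listed as $\rho$ contains exactly one, and so has the form $\beta\,\overline C\,\alpha$. The inference is thus an instance of the corresponding relaxed rule. This proves the claim.

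By the claim and Lemma 6,

$$
Q=P\ \cap\ \overline D\,\bigl(T\cup\{\langle\,,\,\rangle\}\bigr)^*
$$

is the set of codes of the provable sequents $\Gamma\to D$ with types in $T$. By Theorem 2, $P$ is context-free, and hence so is $Q$.

Let $\sigma$ be the finite substitution that erases $\overline D$ and the brackets, and sends each $A\in T$ to $\{a\in\Sigma:(a,A)\in I\}$. Then $L(G)=\sigma(Q)$, so $L(G)$ is context-free. ∎

## 5. Two consequences

**Pentus's theorem.** Omit Section 3 and keep only the first six rows of the table. What remains is a complete proof that ordinary Lambek grammars are context-free.

**Several modalities.** Theorem 1 also holds when brackets and modalities carry indices that must agree in each rule. In Lemma 6, ignore the indices when defining "spoiled", and require matching brackets to have the same index. The alphabet in Section 4 stays finite, because every bracket is introduced together with a modality of the same index, and that modality occurs in $T$. Nothing else changes. This includes the multimodal calculus with the unit, which was left open in [7] and for which Kuznetsov [9] conjectured that his translation would work.
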